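\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Err}{Err}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}

\title[Detecting a synapse from two spike trains]{The observation time needed to detect a synapse from a pair of spike trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how long two neurons of a Galves--L\"ocherbach network must be recorded in order to decide whether one acts on the other. Let $d$ bound the number of inputs of a neuron, and let $s$ and $\tau$ be the least spiking rate and the least synaptic effect, relative to the largest rate. We give an algorithm whose error exponent has order $s^3\tau^2d^{-2}/\log^4(e/\tau)$ or better, in place of the order $s^9\tau^4d^{-2}$ of De Santis, Galves, Nappo and Piccioni. We prove that no algorithm improves any of the three powers. The fourth power of the logarithm is also optimal, because hidden neurons can imitate a weak synapse.
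\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of detecting a synapse from a neuron $j$ to a neuron $i$ when only these two neurons are recorded. The network follows the continuous time version of the model of Galves and L\"ocherbach \cite{GL}. Each neuron spikes at a rate determined by the input it has received since its own last spike.

In discrete time, Duarte et al.\ \cite{DGLO} estimated the interaction graph from the joint activity of many neurons. De Santis, Galves, Nappo and Piccioni \cite{DGNP} showed that in continuous time two spike trains suffice. Their algorithm counts occurrences of the pattern $i,j,i$ in three short time slots. In the notation of the abstract, with $\beta$ the largest rate, it errs after time $T$ with probability at most $6e^{-\omega T}$, where $\omega$ has order $\beta s^9\tau^4/d^2$.

The method was extended in \cite{DGNPP} to leaky and delayed synapses. De Santis \cite{DS} anchored the time slots at the spikes of $i$, and proposed an extrapolation from longer slots, which he tested numerically. The guarantees in these works require slots of length $O(\tau/(d\beta))$. The pattern then occurs at rate $O(\beta\tau^2/d^2)$, and measuring its frequency with relative accuracy $\tau$ takes a time of order at least $d^2/(\beta\tau^4)$. Short patterns were also used by Mossel and Sridhar \cite{MS} for partially observed Hawkes processes.

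The algorithm of the present article uses slots whose length does not shrink with $\tau$. It removes the bias by weighting each pattern with a polynomial of degree about $\log(1/\tau)$ in its two delays. The anchoring and the idea of extrapolating come from \cite{DS}. Polynomial extrapolation justified by the locality of a generator is known in Hamiltonian learning, see Stilck Fran\c ca et al.\ \cite{SF}.

The extrapolation costs a factor $\log^4(1/\tau)$, and one may expect a better algorithm to avoid it. Most of our work goes into proving that none does. We build a network without the synapse whose hidden neurons reproduce its effect, except when two near coincidences of spikes occur together. Polynomial approximation is a classical source of such lower bounds, see \cite{LNS}. The difficulty here is to realize the polynomials with neurons of bounded rate and bounded in-degree.

Section 2 contains the model, the algorithm and three theorems. These are proved in Sections 3, 4 and 5.

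\section{Definitions and main results}

A network consists of a finite set $I$, real weights $w_{k\to l}$ with $w_{k\to k}=0$, and rate functions $\phi_k$. The vector $U(t)\in\mathbb R^I$ of membrane potentials is a Markov jump process. Neuron $k$ spikes at rate $\phi_k(U^k)$, and $U$ then jumps to $\pi_kU$, where
\[
(\pi_ku)^k=0,\qquad (\pi_ku)^l=u^l+w_{k\to l}\quad(l\ne k).
\]
We write $N^k$ for the counting measure of the spikes of $k$, and $\cV^l=\{k:w_{k\to l}\neq0\}$. This set splits into $\cV^l_+$ and $\cV^l_-$ according to the sign of the weight. We use the usual construction in which the spikes of $k$ are the atoms of a Poisson measure on $\mathbb R\times[0,\beta]$ that lie below its current rate.

\begin{assumption}\label{ass}
For every $l\in I$, the function $\phi_l$ is nondecreasing with values in $[\alpha,\beta]$, $|\cV^l|\le d$, and $|\phi_l(w_{k\to l})-\phi_l(0)|\ge\delta$ for all $k\in\cV^l$.
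\end{assumption}

These are the hypotheses of \cite{DGNP}. The constants satisfy $\alpha,\delta>0$ and $\alpha+\delta\le\beta$, and we set
\[
s=\alpha/\beta,\qquad \tau=\delta/\beta,\qquad L=\log(e/\tau).
\]

We now define the algorithm. For $n\ge1$ let $\Phi_n$ be the Fej\'er polynomial of degree $n-1$, given by $\Phi_n(\sin^2x)=(\sin nx/(n\sin x))^2$. Thus
\begin{equation}\label{fejer}
\Phi_n(0)=1,\qquad 0\le\Phi_n(x)\le\min\{1,1/(n^2x)\}\quad(0<x\le1).
\end{equation}
Take the least $n\ge1$ with $n^42^{-n}\le\tau/200$; it has order $L$. With $P_m$ the Legendre polynomials, put
\[
K(x)=\Phi_n(x)\sum_{m<2n}(2m+1)P_m(1-2x),
\]
\[
\varrho=\min\{1,sn^2\},\qquad \Delta_2=\frac1{32d\beta},\qquad\Delta_1=\varrho\Delta_2,\qquad
K_r(a)=\frac{K(a/\Delta_r)}{\Delta_r}\1_{[0,\Delta_r]}(a).
\]
Let $S_1$ be the first spike of $i$, and $S_{k+1}$ its first spike after $S_k+2\Delta_2$. Let $A_k$ be the delay from $S_k$ to the next spike of $j$, and $B_k$ the delay from that spike to the next spike of $i$. Let $B'_k$ be the delay from $S_k$ to the next spike of $i$. With $m=\lfloor\alpha T/4\rfloor$, define
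\[
X_k=K_1(A_k),\quad Y_k=K_2(B_k'),\quad Z_k=K_1(A_k)K_2(B_k),\qquad
\hat D=\frac{\sum_{k\le m}Z_k}{\sum_{k\le m}X_k}-\frac1m\sum_{k\le m}Y_k .
\]
We set $\hat D=0$ if a denominator vanishes or if $S_m+2\Delta_2>T$. Then $\hat D$ depends only on the spikes of $i$ and $j$ in $[0,T]$. We declare $j\in\cV^i_+$ if $\hat D\ge\delta/2$, $j\in\cV^i_-$ if $\hat D\le-\delta/2$, and $j\notin\cV^i$ otherwise.

\begin{theorem}\label{upper}
Under Assumption \ref{ass}, for any $i\ne j$, any law of $U(0)$ and any $T>0$,
\[
\PP\Big(\big|\hat D-[\phi_i(w_{j\to i})-\phi_i(0)]\big|\ge\frac\delta2\Big)\le6e^{-\omega T},\qquad
\omega=\vartheta\,\frac{\beta s^2\tau^2}{d^2L^4}\min\{1,sL^2\},
\]
where $\vartheta>0$ is universal. In particular $j$ is correctly classified with probability at least $1-6e^{-\omega T}$.
\end{theorem}

Up to a universal constant, this multiplies the exponent of \cite[Theorem 2]{DGNP} by at least $s^{-6}\tau^{-2}L^{-4}$.

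To state the converse results, consider all tests of $j\in\cV^i$ against $j\notin\cV^i$ based on the spikes of $i$ and $j$ in $[0,T]$. Let $\mathcal E(T)$ be the infimum, over these tests, of the worst error probability over all networks satisfying Assumption \ref{ass} and all initial states. Put $T^*=\inf\{T:\mathcal E(T)\le1/10\}$.

\begin{theorem}\label{powers}
\textup{(a)} If $d\ge2$, then $\mathcal E(T)\ge\frac14\exp(-8\beta s^2\tau^2T/d^2)$. This remains true if all the neurons are observed.

\textup{(b)} For each $\varepsilon\in(0,1)$ there are $s_0,\tau_0>0$ such that $T^*\ge s^{-3+\varepsilon}/\beta$ whenever $d\ge3$, $s\le s_0$ and $\tau\le\tau_0$.
\end{theorem}

The extra power of $s$ in (b) comes from a selection effect. A spike of $j$ can make it $1/s$ times more likely that an input shared with $i$ has just fired. (The bounds of \cite[Lemma 2]{DS}, which do not involve $s$, do not account for this effect.)

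\begin{theorem}\label{logs}
For each $s\in(0,1)$ there is $C_0$ such that, if $d\ge15$ and $L\ge C_0\log^3d$, then for all $T$
\[
\mathcal E(T)\ge\frac18\exp\Big(-C_0\frac{\beta\tau^2\log^4d}{d^2L^4}\,T\Big).
\]
\end{theorem}

Theorems \ref{upper}, \ref{powers}(a) and \ref{logs} immediately give the following.

\begin{corollary}
For $d\ge15$ and $0<\tau\le1-s$, with positive constants $c,C$ depending only on $s$,
\[
\frac{c}{\min\{L^4,\log^{12}d\}}\cdot\frac{d^2L^4}{\beta\tau^2}\le T^*\le C\,\frac{d^2L^4}{\beta\tau^2}.
\]
\end{corollary}

\begin{rem}
With the other parameters fixed, $T^*$ therefore has the exact order $\tau^{-2}\log^4(1/\tau)$ as $\tau\to0$ (for $d\ge15$), and the exact order $d^2$ as $d\to\infty$. It is $s^{-3+o(1)}$ as $s\to0$, in the sense of Theorems \ref{upper} and \ref{powers}\textup{(b)}. We do not determine the exact order when several parameters degenerate together, and we have not optimized numerical constants.
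\end{rem}

Auxiliary notation below is local to each section.

\section{Proof of Theorem \ref{upper}}

\begin{lemma}\label{kernel}
We have $\int_0^1KP=P(0)$ for every polynomial $P$ of degree less than $n$. Moreover, on $[0,1]$,
\[
|K|\le4n^2,\qquad\int K^2\le4n^2,\qquad\int|K|\le2n,\qquad\int xK(x)^2dx\le4 .
\]
\end{lemma}

\begin{proof}
The Legendre sum reproduces the value at $0$ of polynomials of degree less than $2n$; apply this to $\Phi_nP$. Its supremum and its squared $L^2$ norm both equal $4n^2$. The bounds follow from \eqref{fejer} and the Cauchy--Schwarz inequality.
\end{proof}

For $l\in\{i,j\}$, the generator of the process killed at the first spike of $l$ is
\[
\cL_lf(u)=\sum_{k\ne l}\phi_k(u^k)[f(\pi_ku)-f(u)]-\phi_l(u^l)f(u).
\]
Regard $\phi_l$ as a function of $u$, and put $Jf(u)=\phi_j(u^j)f(\pi_ju)$. Condition on the past at $S_k$, and let $u=U(S_k)$, so that $u^i=0$. The densities of $A_k$, $B_k'$ and $(A_k,B_k)$ are
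\[
g(a)=e^{a\cL_j}\phi_j(u),\qquad \bar g(b)=e^{b\cL_i}\phi_i(u),\qquad f(a,b)=e^{a\cL_j}Je^{b\cL_i}\phi_i(u).
\]
Writing $r=\phi_j(u^j)\ge\alpha$ and $\theta=\phi_i(w_{j\to i})$, we have $g(0)=r$, $\bar g(0)=\phi_i(0)$ and $f(0,0)=r\theta$.

\begin{lemma}\label{deriv}
Put $M_p=p!\,(2\Delta_2)^{-p}$. For $p\ge0$ and $a,b\in[0,\Delta_2]$,
\[
|g^{(p)}|,\ |\bar g^{(p)}|\le\beta M_p,\qquad|\partial_b^pf(0,b)|\le r\beta M_p,\qquad|\partial_a^pf(a,b)|\le2\beta^2M_p .
\]
\end{lemma}

\begin{proof}
Suppose that $\psi$ depends only on the coordinates in a set $W\supset\{i,j\}$. In $\cL_l\psi$ only neurons belonging to $W$, or presynaptic to $W$, contribute. There are at most $2d|W|$ such terms. Each is bounded by $2\beta\|\psi\|_\infty$ and depends on at most one new coordinate. The operator $J$ adds no coordinate. Hence
\[
\|\cL_l^p\phi_l\|_\infty\le\beta(4d\beta)^p(p+1)!,\qquad
\|\cL_j^pJ\cL_i^q\phi_i\|_\infty\le\beta^2(4d\beta)^{p+q}(p+q+1)!.
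\]
Since $(p+q+1)!\le4^{p+q}p!\,q!$, these are at most $\beta M_p$ and $\beta^2M_pM_q$. The semigroups are contractions, which gives the first three bounds. For the last one, also expand $e^{b\cL_i}$ in its power series.
\end{proof}

Put $c_1=4n^2/\Delta_1$ and $c_2=4n^2/\Delta_2$. Both exceed $\beta$. We drop the index $k$.

\begin{lemma}\label{drift}
Let $\xi$ be either of the variables $\pm(Z-\theta X)-\delta X/4$. Conditionally on the past at $S_k$,
\[
\E\xi\le-r\delta/6,\qquad\E\xi^2\le11c_1c_2\beta r,\qquad|\xi|\le3c_1c_2 .
\]
The same holds for $\pm(Y-\phi_i(0))-\delta/4$, with $r$ and $c_1$ replaced by $1$.
\end{lemma}

\begin{proof}
By Taylor's formula and Lemma \ref{kernel}, if $|\psi^{(n)}|\le CM_n$ then
\[
\Big|\int K_1\psi-\psi(0)\Big|\le2nC\varrho2^{-n},\qquad\Big|\int K_2\psi-\psi(0)\Big|\le2nC2^{-n}.
\]
We apply these with Lemma \ref{deriv}, treating $f$ first in $a$ and then in $b$. Since $\varrho\beta\le n^2r$ and $n^42^{-n}\le\tau/200$, we obtain
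\[
|\E X-r|\le r\tau/100,\qquad|\E Y-\phi_i(0)|\le\delta/100,\qquad|\E Z-r\theta|\le r\delta/20 .
\]
This gives the bounds on the means. Next, $g(a)\le r+a\beta/(2\Delta_2)$, so
\[
\E X^2\le c_1r+2\beta/\Delta_2\le2c_1r .
\]
The density of $B'$ and the conditional density of $B$ given $A$ are at most $\beta$. Therefore $\E Y^2\le\beta c_2$ and $\E Z^2\le2c_1c_2\beta r$. Together with $|K_1|\le c_1$, $|K_2|\le c_2$ and $|\theta\pm\delta/4|\le5\beta/4$, these give the remaining bounds.
\end{proof}

To finish the proof, take $\lambda=\delta/(132c_1c_2\beta)$ and use $e^x\le1+x+x^2$ for $|x|\le1$. Lemma \ref{drift} gives, conditionally on the past,
\[
\E e^{\lambda\xi}\le1-\lambda r\delta/12\le e^{-\kappa},\qquad\kappa=\frac{\alpha\delta^2}{1584\,c_1c_2\beta}.
\]
The $k$th trial is over by time $S_{k+1}$, so $\PP(\sum_{k\le m}\xi_k\ge0)\le e^{-\kappa m}$. The same bound holds for the two variables built from $Y$, because $c_1\ge\alpha$. If all four sums are negative, then $\sum X_k>0$, and the two terms of $\hat D$ differ from $\theta$ and $\phi_i(0)$ by less than $\delta/4$.

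Finally, $S_m$ is dominated by $2(m-1)\Delta_2$ plus a sum of $m$ independent exponential variables of rate $\alpha$. Hence
\[
\PP(S_m+2\Delta_2>T)\le e^{-\alpha T/2}(2e^{1/32})^m\le e^{-\alpha T/4}.
\]
The total error is at most $6e^{-\kappa\alpha T/4}$, and $\kappa\alpha$ is a universal multiple of $\beta s^2\tau^2\varrho/(d^2n^4)$. \qed

\section{Proof of Theorem \ref{powers}}

Let $\PP_1$ and $\PP_0$ be the laws of the observations for two networks, with and without the synapse. Let $\lambda_1^k,\lambda_0^k$ be the intensities of the observed neurons in the observed filtration. The likelihood formula for point processes \cite[Ch.~VI]{Br} and the Bretagnolle--Huber inequality \cite[Theorem 2.2]{Ts} give
\begin{equation}\label{KL}
\mathcal E(T)\ge\tfrac14e^{-\mathrm{KL}(\PP_1\|\PP_0)},\qquad
\mathrm{KL}(\PP_1\|\PP_0)\le\E_1\int_0^T\sum_k\frac{(\lambda_1^k-\lambda_0^k)^2}{\lambda^k_0}\,dt .
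\end{equation}
In this section some weights into $i$ equal $-\infty$, and we call $i$ \emph{blocked} when $U^i=-\infty$. It starts blocked. For fixed $T$ such a network is a limit in total variation of networks with finite weights: replace $-\infty$ by $-M'$, give $\phi_i$ its blocked value on $(-\infty,-M'/2]$, and let $M'\to\infty$.

\subsection*{Part (a)}
Let $j$ be Poisson of rate $\alpha$, with $w_{j\to i}\in\{0,-1\}$. Add $d-1$ Poisson neurons of rate $\beta$ which block $i$. Let $\phi_i$ equal $\beta$ on $[0,\infty)$, $\beta-\delta$ on $(-\infty,0)$, and $\alpha$ at $-\infty$.

Under $\PP_1$ the mean number $\nu$ of spikes of $i$ satisfies $\nu\le\alpha T+\nu/d$, so $\nu\le2\alpha T$. The intensities differ only when $j$ has spiked since the last spike of $i$ and $i$ is not blocked. After a spike of $i$ this state is reached with probability at most $s/(d-1)$, and its mean duration is at most $1/((d-1)\beta)$. So the divergence is at most
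\[
\frac{\delta^2}\beta\cdot\frac{2\alpha Ts}{(d-1)^2\beta}\le\frac{8\beta s^2\tau^2T}{d^2}.
\]

\subsection*{Part (b)}
Take $\beta=1$, $q=2-\varepsilon/2$ and $M=\lceil\log^2s\rceil$. Let $\tau_0=\kappa$, a small constant depending on $q$, and let $s\to0$. There are four neurons $i,j,k,l$, and $l$ is Poisson of rate $1$. The rate $\phi_k$ equals $s$ on $(-\infty,0]$ and $1$ on $(0,\infty)$. The rates $\phi_i=\phi_j$ equal $s$, $2\kappa$ or $3\kappa$ according as the potential is negative, zero or positive. The weights are zero except for
\[
w_{i\to k}=w_{k\to i}=w_{l\to j}=1,\quad w_{k\to j}=M,\quad w_{i\to j}=-M,\quad w_{l\to i}=-\infty,\quad w_{j\to i}\in\{0,1\}.
\]
Initially $U^j=U^k=0$. Call $k$ \emph{armed} when $U^k>0$. We let the observer see $l$ as well.

A \emph{cycle} runs from a spike of $j$ (or time $0$) to the next one. Its \emph{record} consists of its spikes of $i,j,l$. Let $t_1<\dots<t_m$ be its spikes of $i$ and $t_{m+1}$ its duration. The intervals $(t_r,t_{r+1})$ are its \emph{gaps}, of lengths $g_r$. The law of a cycle depends only on whether $i$ starts blocked, which is observed, and on whether $k$ starts armed. If $k$ starts unarmed then $U^i\neq0$, and the law does not depend on $w_{j\to i}$.

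We have $U^j\ge N^l-M N^i$, with counts taken from the start of the cycle. So at most $Mm$ spikes of $l$ occur while $U^j<0$. The mean times spent armed and unblocked are each at most $1+\E m$. Hence, stopping first at a finite time,
\[
\E t_{m+1}\le(2\kappa)^{-1}+M\E m,\qquad\E m\le3\kappa(1+\E m)+s\,\E t_{m+1}.
\]
It follows that $\E m\le4\kappa$ and $\E t_{m+1}\le M$. A cycle ends armed with probability at most $4\kappa$. It ends unblocked with probability at most $4\kappa$, and at most $sM$ if it starts blocked.

Also $\PP(t_{m+1}>M^3)\le e^{-cM}$. Indeed, blocked spikes of $i$ occur at rate $s$, and runs of unblocked ones have geometric tails of ratio $3\kappa$. So, outside an event of such probability, $i$ spikes at most $M$ times before time $M^3$, and $U^j\ge0$ from time $M^3/2$ on.

Let $p_0$ and $p_1$ be the densities of the record from an unarmed and an armed start. Let $p_{01},p_{11}$ be their parts corresponding to an armed end. Write $r_1,r_{01},r_{11}$ for the ratios of $p_1,p_{01},p_{11}$ to $p_0$. Put $\chi=s$ if $i$ starts blocked and $\chi=1$ otherwise.

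\begin{lemma}\label{cycle}
In $L^q(p_0)$ we have $\|r_1\|_q\le C$, $\|r_{11}\|_q\le1/2$ and $\|r_{01}\|_q^q\le\chi s^qM^C$.
\end{lemma}

\begin{proof}
Consider a path with an armed start. If $k$ has no spike before $t_1$, the same path is at least as likely from an unarmed start. Otherwise delete the first spike of $k$, at time $t_0$ say, and start unarmed. If every gap contains a spike of $k$, the new path ends with $U^j\ge0$. If not, add a spike of $k$ during the last $g_r\wedge1$ time units of the first gap without one; this restores the final value of $U^j$.

In both cases $U^j$ and the rate of $k$ are nowhere increased, and the latter drops by $1-s$ on $(0,t_0)$. The rate of $i$ rises by at most $\kappa$, for a time at most $t_0+1$. Among the retained spikes, only the final one can have a lower rate, by a factor at most $3/2$. So the old density is at most $2e^{-t_0/2}$ times the new one. Integrating over $t_0$ and averaging over the added spike gives
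\[
r_1\le C\Big(1+\sum_r(g_r\wedge1)^{-1}\Big),\qquad C\text{ universal}.
\]
Given the past, each $g_r$ has density at most $1$. Hence $\int p_1r_1^{q-1}\le C$ and $\int p_{11}r_{11}^{q-1}\le C_q\kappa$. These are the first two claims, if $\kappa$ is small.

For the third, start unarmed and split the event of an armed end into parts. A part $A$ contributes $r_A=\PP(A\mid\text{record})$, and $\|r_A\|_q^q\le\PP(A)$. We may thus assume $t_{m+1}\le M^3$. Call a spike \emph{rare} if it occurs at rate $s$.

Suppose first that neither $j$ nor $k$ has a rare spike. Let $\lambda$ be the number of gaps, other than the last, without a spike of $k$. The final potential of $j$ is $N^l-M(\lambda+1)\ge0$. Thus, during $M$ consecutive waiting times of $l$, either $k$ is armed or $U^j\ge0$. During each waiting time, with probability at least $c\kappa$, this condition fails or $j$ spikes. So this part has probability at most $(1+M)(1-c\kappa)^M$, which is less than any power of $s$.

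Suppose next that $j$ or $k$ has a rare spike and that $l$ spikes in a gap other than the last. Then $i$ also has a rare spike, and two if it starts blocked. This has probability at most $\chi s^2M^C$.

Let $A$ be the remaining part. Let $v$ be the Poisson density of the spikes of $l$, multiplied by the likelihood of the spikes of $i,j$ up to $t_1$ when $k$ is silent before $t_1$. Spikes of $k$ before $t_1$ can only decrease this likelihood. On $A$, neuron $k$ is silent in the last gap and one spike is rare. Bound $p_0$ from below by the paths with exactly one spike of $k$ in each gap and no other. We get, on the records concerned,
\[
p_A\le2sM^3\,v\,(3\kappa)^{m-1}e^{-g_m},\qquad p_0\ge\tfrac12v\,\kappa^m\prod_r(g_r\wedge1)e^{-6\kappa g_r}.
\]
Now integrate $p_A^qp_0^{1-q}$. The part of the record up to $t_1$ contributes at most $\chi M^3$, and the absence of spikes of $l$ contributes $e^{-g_r}$ for each $r<m$. The result is at most
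\[
C\chi M^3(sM^3/\kappa)^q\sum_{m\ge1}\Big(9\kappa\int_0^\infty(g\wedge1)^{1-q}e^{-g/2}dg\Big)^m,
\]
and the series converges for small $\kappa$.
\end{proof}

Let $\PP_*$ be the law under which each successive record is drawn from $p_0$. It is the same for both hypotheses, and $\E_*\chi\le3sM$ in every cycle. Fix either hypothesis. Let $Z_n$ be the density of the first $n$ records with respect to $\PP_*$, and $A_n\le Z_n$ its part corresponding to an armed end. With the ratios evaluated on cycle $n+1$,
\[
Z_{n+1}=Z_n+A_n(r_1-1),\qquad A_{n+1}\le Z_nr_{01}+A_nr_{11},\qquad Z_0=1,\ A_0=0.
\]
Let $\sigma=\inf\{n:Z_n>2\}$ and $N=\lceil s^{-3+\varepsilon}\rceil$. By Lemma \ref{cycle} and Minkowski's inequality,
\[
\sum_{n\le N}\E_*[A_n^q;\,n<\sigma]\le4^qN\cdot3sM\cdot s^qM^C\longrightarrow0 .
\]
For martingales and $1\le q\le2$, the $q$th absolute moment of a sum of increments is at most twice the sum of their $q$th absolute moments \cite{vBE}. Thus $\E_*|Z_{N\wedge\sigma}-1|^q\to0$, and $Z_N\to1$ in probability. The two laws of the first $N$ records therefore merge in total variation. These records cover $[0,s^{-3+\varepsilon}]$ with probability tending to $1$, since $\phi_j\le3\kappa$. So $\mathcal E(s^{-3+\varepsilon})\ge1/4$ for small $s$. \qed

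\section{Proof of Theorem \ref{logs}}

Rescale time so that $\alpha+\beta=2$; then $\alpha<1<\beta$. Constants $C$ depend only on $s$. For a small constant $c_0$, set
\[
\ell=\log(dL),\quad n=\lfloor c_0L/\log d\rfloor,\quad h=\frac1{dn^2},\quad B=L^2,\quad M=\lceil L^3\rceil .
\]
A quantity is \emph{moderate} if its modulus is at most $\exp(C(n\log d+\ell^3))$, and \emph{negligible} if it is $O(\delta^{10})$. We choose $c_0$ small and then $C_0$ large, so that all the moderate quantities below are at most $\delta^{-1/1000}$. We shall construct two networks for which the divergence grows at rate at most $C\delta^2h^2$.

In the network without the synapse, a hidden filter relays the spikes of $j$ to $i$ with a delay of order $h$. This leaves an error at near coincidences of spikes, which have probability of order $h$. A common input to $i$ and $j$ cancels that error to first order.

\subsection*{Hidden components}
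The \emph{void function} $V(a)$ of a stationary spike train is the probability of no spike in $(0,a]$. We write $z=e^{-a}$ and use the supremum norm on $a\ge0$.

\begin{lemma}\label{clock}
Let $f(z)$ be an odd polynomial of degree at most $Cnd$, with moderate coefficients, $\|f\|\le e^{C\ell}$, and $f(1)=0$. There is an acyclic network satisfying Assumption \ref{ass}, of size at most $e^{C\ell}$ and depth at most $C\ell$, with two neurons whose void functions satisfy
\[
\|\gamma^{-1}(V_+-V_-)-f\|\le e^{-\ell^2},
\]
where $0<\gamma\le1$ and $1/\gamma$ is moderate.
\end{lemma}

\begin{proof}
A $(\mu_0,\mu_1)$-\emph{gate} is a neuron with rate $\mu_0$ if it has received no input since its last spike, and $\mu_1$ otherwise. It is realized with weights equal to the sign of $\mu_1-\mu_0$. Suppose the last input before $0$ is at $-x$ and the next is at $y$. The gate is then silent on $(0,a]$ with probability
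\[
e^{-\mu_1a}\big[1+(1-e^{-\mu_1x})(e^{(\mu_1-\mu_0)(y\wedge a)}-1)\big].
\]
If its inputs together have void function $V$, its own void function is therefore
\begin{equation}\label{gate}
e^{-\mu_1a}\Big[1+(\mu_1-\mu_0)\int_0^ae^{(\mu_1-\mu_0)y}\int_0^\infty\mu_1e^{-\mu_1x}V(x+y)\,dx\,dy\Big].
\end{equation}
Void functions of independent inputs multiply.

\emph{Step 1: monomials.} For a $(1,\alpha)$-gate, \eqref{gate} maps $z^\theta$ to
\[
z^\alpha+\frac{\alpha(1-\alpha)}{(\theta+\alpha)(\theta+1-\alpha)}(z^{\theta+1}-z^\alpha).
\]
Consider trees of such gates, whose leaves are Poisson neurons of rate $1$ or $\alpha$. We express $z^k$ as a linear combination of void functions of roots of trees with at most $k$ neurons and depth at most $1+\log_2k$. Let $\mathcal N(k)$ be the sum of the moduli of the coefficients. Clearly $\mathcal N(1)=1$. For $2\le k\le d+1$, one gate with $k-1$ inputs of rate $1$ gives $\mathcal N(k)\le Ck^2$.

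For larger $k$, write $k-1=k_1+k_2$ with $k_1,k_2\le k/2$, and feed a gate with two independent trees. The map \eqref{gate} is affine, and the coefficients of each representation sum to $1$. Hence $\mathcal N(k)\le Ck^2\mathcal N(k_1)\mathcal N(k_2)$. Iterating,
\[
\log\mathcal N(k)\le C\sum_{2^r\le1\vee(2k/d)}2^r\log(Ck/2^r)\le C(1+k/d)\log d .
\]
So $\mathcal N(k)$ is moderate for $k\le Cnd$. All these void functions lie in the span of the $z^{k'+k''\alpha}$ with $0\le k',k''\le k$.

\emph{Step 2: summation.} For a $(1+\nu,1)$-gate write \eqref{gate} as $z+\nu\cS_\nu V$. The operator $\cS_\nu$ is analytic in $\nu$, with norm at most $1$ for complex $|\nu|\le1/8$. Moreover $\cS_0z^{k-1}=(z^k-z)/(k(k-1))$. Thus every odd polynomial $\psi$ vanishing at $1$ satisfies $\psi=\cS_0(z\psi'')$, with derivatives taken in $z$.

Choose $H\le C\ell$ with $2^{H-1}\ge(\deg f+1)^2$. Starting from $f_H=f$, put $b_r=f_r''(1)$ and $f_{r-1}=f_r''-b_rz$. Then
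\[
f_r=\cS_0(zf_{r-1}+b_rz^2)\quad(1\le r\le H),\qquad f_0=\cS_0(zf_0'').
\]
Markov's inequality for polynomials gives $\|f_r\|,|b_r|\le e^{C\ell^2}$. By Step 1 and Carath\'eodory's theorem, $zf_0''$ is a combination of $2^{H-1}$ void functions of trees, with moderate coefficients. Splitting each term in two, we write $zf_0''=\sum_{k\le2^H}a_kW_k$ with $a_k$ moderate and $|a_k|\ge1$.

Build a binary tree of $(1+\nu,1)$-gates. The $k$th gate of level $0$ has $\nu=xa_k$ and is fed by an independent tree with void function $W_k$. Each gate of level $r\ge1$ has $\nu=\nu_0+x2^{r-H}\nu_0^rb_r$ and is fed by two gates of level $r-1$. Here $\nu_0=e^{-C_1\ell^2}$, and $x$ is a parameter. Let $V(x)$ be the void function of the root. By induction on the level, it is analytic and bounded by $2$ for complex $|x|\le x_0$, with $1/x_0$ moderate.

At $x=0$ the gates of level $r$ share a void function $\bar V_r=z+O(\nu_0)$. Let $\nu_0^r\tilde f_r$ be the sum of the $x$-derivatives at $0$ of their void functions. Then $\tilde f_0=f_0$, and
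\[
\tilde f_r=\cS_{\nu_0}(\bar V_{r-1}\tilde f_{r-1})+b_r\,\partial_\nu(\nu\cS_\nu)\big|_{\nu_0}\bar V_{r-1}^2 .
\]
So $\|\tilde f_r-f_r\|\le\|\tilde f_{r-1}-f_{r-1}\|+\nu_0e^{C\ell^2}$. For $C_1$ large this gives $\|\tilde f_H-f\|\le e^{-\ell^2}/2$. By Cauchy's estimates,
\[
V(x)-V(-x)=2x\nu_0^H\tilde f_H+O((x/x_0)^3).
\]
Since $\nu_0^{-H}$ is moderate, we may take $V_\pm=V(\pm x)$ and $\gamma=2x\nu_0^H$, with $x>0$ small and $1/x$ moderate. All rates lie in $[\alpha,\beta]$, and all synaptic effects are at least $\min\{x,\nu_0/2,1-\alpha\}\ge\delta$.
\end{proof}

We next note how a neuron can read a general function of $r\le15$ inputs. Give them the weights $1,M,\dots,M^{r-1}$. As long as each has spiked fewer than $M$ times since the last reset, the potential $u$ determines these counts. If $g$ is any function of the counts with $|g|\le\eta/3$, then
\begin{equation}\label{program}
\phi(u)=1+\eta u+g
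\end{equation}
increases by at least $\eta/3$ at each step of $\{0,\dots,M^r-1\}$. We extend it to a nondecreasing function on $\mathbb R$ with the same range.

Define an even function $p$ by
\[
p(a)=1-\big[1-e^{-2da}\Phi_n(1-e^{-2da})^2\big]^4,\qquad a\ge0 .
\]
Then $p(0)=1$, the first three derivatives of $p$ vanish at $0$, and \eqref{fejer} gives
\begin{equation}\label{envelope}
0\le p(a)\le\min\{1,\,Ce^{-|a|}(1+|a|/h)^{-2}\}.
\end{equation}

\begin{lemma}\label{filter}
Let $\kappa$ be $-(p^m)'$ or $-(p^m)''$, with $m\in\{1,2,3\}$. To one or two input spike trains one can attach an acyclic network with two neurons $+,-$ and the following property. For a moderate $\Lambda\ge1$, the signed measure $R=\Lambda(N^+-N^-)$ has, given the inputs, mean density at time $t$ equal to
\[
\sum_v\kappa(t-v)\quad\text{(one input)},\qquad\sum_{v,w}\kappa(t-v\wedge w)\quad\text{(two inputs)},
\]
up to an error $e^{-\ell^2}L^C$. Here $v,w$ range over the spikes in $(t-B,t)$ of the first and second input, which are assumed to number fewer than $M$.
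\end{lemma}

We call $R$ a \emph{filter} with kernel $\kappa$.

\begin{proof}
The function $p^m$ is a polynomial of degree at most $24n$ in $z^{2d}$, without constant term, and bounded by $1$ on $[0,1]$. Its coefficients are therefore at most $e^{Cn}$. By Markov's inequality, $f=-e^a\kappa'(a)$ satisfies the hypotheses of Lemma \ref{clock}. Let $o_+,o_-$ be the two neurons which that lemma provides.

Both neurons $\pm$ read the inputs and $o_+,o_-$ through \eqref{program}, with $\eta=\gamma e^{-2\ell^2}$ and
\[
g_\pm=\pm\frac{\eta}{3M^2}\,\Pi\cdot\big(\1_{\{N^{o_+}=0\}}-\1_{\{N^{o_-}=0\}}\big).
\]
Here $\Pi$ is the count of the input, or the product of the two counts. The rates are $1+O(\eta M^4)$. So, outside an event of probability $O(\eta M^4B)$, each of these neurons coincides on $(t-B,t)$ with a Poisson process of rate $1$ independent of everything it reads.

The terms $\eta u$ then cancel in the difference of the mean rates. With $\Lambda=3M^2/(2\eta\gamma)$, the mean density of $R$ is
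\[
\gamma^{-1}\int_0^Be^{-a}\,\Pi(t-a,t)\,(V_+-V_-)(a)\,da+O(\eta M^{10}B/\gamma),
\]
up to negligible terms. Replace $(V_+-V_-)/\gamma$ by $f$ and integrate.
\end{proof}

\subsection*{The two networks}
Both networks have the same hidden neurons, with the same inputs and rate functions. Each filter has its own neurons. We use:
\begin{itemize}
\item a filter $R^j$ of $j$ with kernel $-(p^3)'$;
\item a filter $R^i$ of $i$ with kernel $-p'$, and we put $D=N^i-R^i$;
\item a filter $Q$ of the pair $i,j$ with kernel $-p'$;
\item for $m=1,2,3$, Poisson neurons $k_m,k'_m$ of rate $1$, and filters $R_m,R'_m$ of them with kernel $-(p^m)''$;
\item one more Poisson neuron $o$ of rate $1$.
\end{itemize}
Put
\[
\xi=\sum_m(N^{k_m}+R_m'),\qquad\zeta_m=N^{k'_m}+R_m-e_mN^o,
\]
where the moderate constant $e_m$ makes the stationary mean of $\zeta_m$ exactly zero. Let $\epsilon=\delta^{0.4}$ and $\eta=\delta^{0.55}$. In the following formulas, each measure is evaluated on the interval since the last spike of the neuron concerned.

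Neuron $i$ has rate $1+F$, where $F$ is its potential truncated to $[-\delta^{0.39},\delta^{0.39}]$. Its weights are chosen so that
\[
U^i=\epsilon\xi+\delta N^j\quad\text{in network }1,\qquad U^i=\epsilon\xi+\delta R^j\quad\text{in network }0 .
\]
Neuron $j$ reads through \eqref{program} the $15$ neurons that occur in $\zeta_1,\zeta_2,\zeta_3,Q,D$. Its rate is $1+G$, where
\[
G=\eta U^j\quad\text{in network }1,\qquad G=\eta U^j+\frac\delta\epsilon\,g\quad\text{in network }0,
\]
\[
g=\zeta_3-\zeta_2(Q+D)+\zeta_1QD .
\]
Since $g$ is moderate, this is allowed, and $|G|\le\delta^{0.54}$. Both networks satisfy Assumption \ref{ass}, and $j\in\cV^i$ only in network $1$. They start from $U=0$.

\subsection*{The observed intensities}
Fix a time larger than $B$ and shift it to $0$. Let $y$ be the configuration of spikes of $i$ and $j$ in $(-B,0)$. Call $y$ \emph{good} if it has fewer than $M$ points and both neurons spike in every subinterval of length $B/4$. This fails with negligible probability.

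Write $t^\circ$ for the last spike of $i$ strictly before $t$, and $u'$ for the last spike of $j$ strictly before $u$. Put $d\tilde N^k=dN^k-dt$. Below, $v$ ranges over the spikes of $i$ in $y$, and $w$ over those of $j$. Define
\begin{align*}
X(t)&=\sum_{w<t}p(t-w)^3,\qquad
\bar D_u=\sum_{v<u}p(u-v)-\sum_{v<u'}p(u'-v),\\
\bar Q_u&=\sum_{v<u}\sum_{w\le u'}\big[p(u'\vee v-v\wedge w)-p(u-v\wedge w)\big],\\
\Psi_u(x)&=x(x-\bar Q_u)(x-\bar D_u),\qquad
\Gamma(t,u)=\Psi_u(p(u-t))-\Psi_u(p(u'-t)).
\end{align*}

\begin{lemma}\label{intens}
If $y$ is good then, whatever the observations before $-B$, the observed intensities at time $0$ satisfy
\begin{align}
\frac{\lambda^i_0-\lambda^i_1}\delta&=X(0^\circ)-X(0)+\int_{-B/2}^0[\Gamma(0,u)-\Gamma(0^\circ,u)]\,d\tilde N^j_u+O(h),\label{di}\\
\frac{\lambda^j_0-\lambda^j_1}\delta&=\int_{-B/2}^0[\Gamma(t,0)-\Gamma(t^\circ,0)]\,d\tilde N^i_t+O(h).\label{dj}
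\end{align}
\end{lemma}

\begin{proof}
Fix a network. Start it at $-B$ from the conditional law of its state given the earlier observations, force $i$ and $j$ to spike according to $y$, and let the hidden neurons evolve. With expectations taken in this dynamics, Bayes' formula gives
\[
\lambda^i=1+\frac{\E[F_0Z]}{\E Z},\qquad\lambda^j=1+\frac{\E[G_0Z]}{\E Z}.
\]
Here $Z$ is the likelihood of $y$ relative to Poisson processes of rate $1$:
\[
Z=\prod_v(1+F_v)\prod_w(1+G_w)\,e^{-\int(F+G)}=1+\int F\,d\tilde N^i+\int G\,d\tilde N^j+O(\delta^{0.78}M^2).
\]
Consequently, up to errors $O(\delta^{1.05})$,
\begin{equation}\label{expand}
\begin{aligned}
\lambda^i&=1+\E F_0+\int\Cov(F_0,F_t)\,d\tilde N^i_t+\int\Cov(F_0,G_u)\,d\tilde N^j_u,\\
\lambda^j&=1+\E G_0+\int\Cov(G_0,F_t)\,d\tilde N^i_t .
\end{aligned}
\end{equation}

We now remove the initial state. The hidden network is acyclic, of depth at most $C\ell$. For $t\in(-B/2,0]$, divide $(t-B/2,t-B/4)$ into as many equal intervals as it has layers. Except with probability $e^{C\ell-cB/\ell}$, which is negligible, every hidden neuron has in each interval a Poisson atom below $\alpha$. Such an atom resets the neuron whatever its state. By induction on the layer, $(F_t,G_t)$ then depends only on $y$ and on the atoms in $(t-B/2,t)$.

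Thus, at a negligible cost, the integrals in \eqref{expand} can be restricted to $(-B/2,0)$. We may also suppose that the hidden neurons have run since time $-\infty$, with $y$ as the only spikes of $i$ and $j$. Their law is then the same in both networks. A count reaches $M$ with negligible probability, so we may use the untruncated formulas for $F$ and $G$.

Under this law $Q$, $D$ and the three pairs $(N^{k_m}+R'_m,\zeta_m)$ are independent, apart from the shared neuron $o$, which does not occur in $\xi$. In particular $\E g=0$ exactly. Integrating the densities of Lemma \ref{filter} gives, up to errors $e^{-\ell^2}L^C$,
\[
\E R^j(0^\circ,0)=N^j(0^\circ,0)+X(0^\circ)-X(0),\qquad\E D(u',u)=\bar D_u,\qquad\E Q(u',u)=\bar Q_u .
\]
The filters $R_m$ and $R'_m$ give $\xi$ and $\zeta_m$ the covariance density $-(p^m)''$, at positive and negative lags respectively. Integrating twice, with the same accuracy,
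\[
\Cov\big(\xi(t^\circ,t),\zeta_m(u',u)\big)=p^m(u-t)-p^m(u'-t)-p^m(u-t^\circ)+p^m(u'-t^\circ).
\]
Hence $\Cov(\xi(t^\circ,t),g_u)=\Gamma(t,u)-\Gamma(t^\circ,u)+O(e^{-\ell^2}L^C)$.

Now subtract the two versions of \eqref{expand}. The terms with coefficients $\epsilon$, $\eta$, $\epsilon^2$ and $\epsilon\eta$ cancel. The terms with coefficient $\delta$ are those in \eqref{di} and \eqref{dj}. All others are at most $\epsilon\delta$ times a moderate quantity. Finally, $\delta^{0.05}$ and $e^{-\ell^2}L^C$ are $O(h)$.
\end{proof}

\begin{lemma}\label{double}
Restricted to good $y$, the right sides of \eqref{di} and \eqref{dj} have $L^2(\PP_1)$ norm at most $Ch$.
\end{lemma}

\begin{proof}
For good $y$ we have $Z\le2$. So we may suppose that $i$ and $j$ are independent Poisson processes of rate $1$, and continue them to $(-\infty,0)$. Put
\[
\Err(t,u)=\Gamma(t,u)-p(t-u)^3\1_{\{u<t\}}.
\]
By \eqref{envelope}, the terms $p^3$ cancel $X(0^\circ)-X(0)$ in \eqref{di}, up to $O(h)$. In \eqref{dj} we set aside the term $\int\Gamma(t,0)\,dt$, which is at most $Ch(1+|\bar Q_0|)(1+|\bar D_0|)$. All the remaining terms are integrals of $\Err(t,u)$ in one of two situations:
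\[
\text{(I) }u<t;\qquad\text{(II) }t<u\text{ and $t$ is a spike of $i$}.
\]
We bound each integrand by its modulus. We then replace Lebesgue measure by a third independent Poisson process of rate $1$; by Jensen's inequality this can only increase the $L^2$ norm. List $0$ and the points of the three processes as $0=x_0>x_1>\cdots$. The gaps between them are independent exponential variables of rate $3$, independent of the labels of the points.

Expand $\Err(t,u)$ into products of three factors $p(|J|)$, where each $J$ is an interval between two distinct points. We claim that, after cancellation, \emph{the intervals of each product cover at least two gaps}.

In case (I), every product in $\Psi_u(p(u-t))-p(u-t)^3$ involves $[u,t]$ and an interval to the left of $u$. Every product in $\Psi_u(p(u'-t))$ involves $[u',t]$, which has $u$ in its interior.

In case (II), $\Psi_u(p(u-t))$ has the factors $p(u-t)$ and $p(u-t)-\bar D_u$. In the second factor the term $v=t$ cancels, and only intervals different from $[t,u]$ remain. Likewise $\Psi_u(p(u'-t))$ has the factors $p(u'-t)$ and $p(u'-t)-\bar Q_u$. In the second factor the first term with $(v,w)=(t,u')$ cancels. Each remaining interval contains a point other than $t$ and $u'$. This proves the claim.

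Suppose that a product covers $k\ge2$ gaps, of lengths $g_1,\dots,g_k$. By \eqref{envelope} it is at most
\[
Ce^{-(g_1+\dots+g_k)}(1+g_1/h)^{-1}(1+g_2/h)^{-1}.
\]
Given the labels, its $L^2$ norm is thus at most $Ch(3/5)^{k/2}$.

It remains to count the products. Let $\rho$ be the index of the earlier of $0^\circ$ and $0'$; it has a geometric tail and depends only on the labels. One interval of each product joins $t$ to $u$ or $u'$. So the integration point in \eqref{di} or \eqref{dj} has index at most $\rho+k$. The at most three summation points coming from $\bar Q_u$ and $\bar D_u$ lie within $k$ gaps of $u$ or $u'$. There are therefore at most $C(\rho+k)k^3$ products covering $k$ gaps. By Minkowski's inequality their total has norm at most
\[
Ch\sum_k\|\rho+k\|_2\,k^3(3/5)^{k/2}\le Ch .
\]
The same count, without the gain of $h$, bounds $\|(1+|\bar Q_0|)(1+|\bar D_0|)\|_2$ by a constant.
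\end{proof}

To conclude, apply \eqref{KL}. The interval $[0,B]$ contributes at most $CB\delta^{0.78}\le\log2$ to the divergence. At each later time, Lemmas \ref{intens} and \ref{double} bound the mean of the integrand by $C\delta^2h^2$. Hence
\[
\mathcal E(T)\ge\tfrac18e^{-C\delta^2h^2T},\qquad h^2\le\frac{C\log^4d}{d^2L^4}.
\]
Returning to the original time unit proves Theorem \ref{logs}. \qed

\end{document}
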